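# Diffusivity estimation for SPDEs with unknown noise based on discrete observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffusivity of a stochastic heat equation on the $d$-dimensional cube is estimated from point values on a grid with $N$ times and $M^d$ sites. The volatility is an unknown predictable operator-valued process without any regularity, so that multiplicative noise, stochastic volatility and unknown spatial correlation are covered. We determine the minimax rate for all $d$ and all relative sizes of $M$ and $N$. In dimension one the minimax quadratic risk is of order $M^{-3}+N^{-3/2}+\sqrt{\log(M\wedge N)}/(MN)$. For balanced designs we also find the exact local minimax constant. The estimator removes aliased Fourier modes with a Blaschke product. If the volatility is only a deterministic function of time, the parametric rate is attainable precisely when its Hölder exponent is at least $3/4$.

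**Keywords:** aliasing, infill asymptotics, minimax rate, semiparametric efficiency, stochastic partial differential equations.

## 1 Introduction

The diffusivity of a parabolic SPDE is usually a physical quantity of direct interest, whereas the random forcing summarizes effects that the modeller cannot resolve. A method for estimating the first should ask as little as possible about the second. We study this problem for
$$dX_t=-\vartheta AX_t\,dt+A^{-\gamma/2}\big(F_t\,dt+B_t\,dW_t\big),\qquad t\in[0,1]. \tag{1}$$
Here $A$ is the negative Dirichlet Laplacian on $D=(0,1)^d$ and $W$ is a cylindrical Brownian motion. The exponent satisfies $\gamma\ge0$ and $\gamma>d/2-1$, so that point values exist. The drift $F$ and the operator $B$ are unknown predictable processes. For $d=1$ and $\gamma=0$ this includes
$$dX=(\vartheta\,\partial_x^2X+f(X))\,dt+\sigma(t,x,X)\,dW$$
with unknown $f$ and an unknown, merely measurable and possibly random coefficient $\sigma$.

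When Fourier modes [13] or local averages [1, 2] are observed, the data are semimartingales whose drift is observed up to the parameter. Estimators can then dispense with knowledge of the noise, see [1] and, for multiplicative noise, [14].

Point values have no such structure, and their analysis has relied on power variations. Consistency under multiplicative noise goes back to Pospíšil and Tribe [19]; see [15, 16] for recent work. Bibinger and Trabs [3] and Chong [5, 6] developed the limit theory for volatility estimation. Hildebrandt and Trabs [10] estimated $\vartheta$ jointly with a *constant* volatility in $d=1$. They obtained the rate $(M^3\wedge N^{3/2})^{-1/2}$ and a lower bound matching up to a logarithm, and they treated reaction terms in [11]. For $d\ge2$, parametric noise spectra are used in [4, 20]. Petersson and Schroers [18] estimate the noise covariance with the differential operator as a nuisance. To our knowledge, it has been open how well point data determine $\vartheta$ when the noise itself is unknown.

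Put $n=M^dN$, $L=\log(M\wedge N)$ and $H_d(x)=\sum_{1\le j\le x}j^{-2/d}$. Our main results are the following.

1. The minimax quadratic risk for $\vartheta$ in (1) has the exact order
$$\frac1{N^{1+d/2}}+\frac{L^{d/2}}{M^dN}+\frac{H_d(L)^{1+d/2}}{M^{d+2}}.$$
In particular, no design gives the parametric rate.
2. If the middle term dominates, for instance if $N\asymp M^2$, the local minimax risk is asymptotic to $\mathfrak C_d\,\vartheta^2(\log n)^{d/2}/n$, where
$$\mathfrak C_d=\frac{8}{d\,\Gamma(1+d/2)}\Big(\frac{d+2}{d}\Big)^{d/2},\qquad \mathfrak C_1=16\sqrt{3/\pi},\qquad\mathfrak C_2=8.$$
The constant depends neither on $\gamma$ nor on the mesh ratio.
3. For $d=1$, a balanced design and a deterministic volatility $\sigma(t)$ of Hölder exponent $\alpha$, the rate $n^{-1/2}$ is attainable if and only if $\alpha\ge3/4$.

For $d=1$, the rate of [10] thus survives the removal of all structure from the noise, except in the window $M^2/L\ll N\ll M^2\sqrt L$. For $d\ge2$ a loss remains however fast one samples in time. It equals $(\log\log M)^2$ in the plane.

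The mechanism is aliasing. An empirical Fourier coefficient is the sum of one slow mode and infinitely many fast ones, and an unknown noise can use the fast modes to imitate a change of $\vartheta$. We cancel the first $K$ of them with an all-pass filter and correlate the output with the past. The filter delays the signal, which costs information. The lower bound shows that this delay cannot be avoided.

Several ingredients have precedents. The aliasing decomposition is taken from [10]. Time-shifted instruments were used against observation noise by Pasemann and Reiß [17]. Projections onto spaces of rational functions describe asymptotic variances in system identification [12]. The role of the Müntz sum $H_d$ parallels the moment method of parabolic control theory [7].

Section 2 specifies the model, and Section 3 bounds quadratic forms. The estimator is constructed in Section 4, and Section 5 contains the lower bounds. Proofs are given in Section 6 and the appendix.

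## 2 Properties of the solution process

The eigenpairs of $A$ are $e_\ell(y)=2^{d/2}\prod_a\sin(\pi\ell_ay_a)$ and $\mu_\ell=\pi^2|\ell|^2$, $\ell\in\mathbb N^d$. We use the same formulas for $\ell\in\mathbb Z^d$. The modes $u_\ell=\langle X,e_\ell\rangle$ of the mild solution are
$$u_\ell(t)=e^{-\vartheta\mu_\ell t}u_\ell(0)+\mu_\ell^{-\gamma/2}\int_0^te^{-\vartheta\mu_\ell(t-s)}\langle e_\ell,F_s\,ds+B_s\,dW_s\rangle .$$

Fix $\vartheta_0>0$, $\kappa>1$ and $R\ge2\vartheta_0^{-1}\sum_\ell\mu_\ell^{-1-\gamma}$. The class $\mathcal P(\kappa)$ consists of all models (1), on any filtered probability space, with
$$\vartheta_0\le\vartheta\le\kappa\vartheta_0,\qquad I\le B_tB_t^*\le\kappa I,\qquad \mathbf E\Big(\int_0^1\|F_t\|^2dt\Big)^4\le(\kappa-1)^8,\qquad\mathbf E\|X_0\|^8\le(\kappa R)^4 .$$
Our estimator is invariant under scaling of $X$, so the normalization of $B$ is immaterial. Large $\kappa$ gives a global problem, and $\kappa\downarrow1$ gives the local one.

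For $t>0$ the series $X_t(y)=\sum_\ell u_\ell(t)e_\ell(y)$ converges in mean square, because $2+2\gamma>d$. We observe
$$X_{t_i}(y),\qquad t_i=i\Delta,\quad\Delta=1/N,\quad 1\le i\le N,\qquad y\in M^{-1}\mathcal K,\quad\mathcal K=\{1,\dots,M-1\}^d .$$
The minimax risk is $\mathcal R(\kappa)=\inf_{\tilde\vartheta}\sup_{\mathcal P(\kappa)}\mathbf E(\tilde\vartheta-\vartheta)^2$. Limits refer to $M\wedge N\to\infty$. Implicit constants depend only on the class and on fixed tuning constants. For random variables, $\|\cdot\|_p$ is the $L^p$-norm.

As in [10], the data are equivalent to the empirical Fourier coefficients
$$U_k(t_i)=M^{-d}\sum_yX_{t_i}(y)e_k(y)=\sum_{m\in\mathbb Z^d}u_{k+2Mm}(t_i),\qquad k\in\mathcal K .$$
The functions $e_{k+2Mm}$, $k\in\mathcal K$, $m\in\mathbb Z^d$, are orthonormal. For fixed $k$ we order them by eigenvalue and call them $e_{k,j}$, with eigenvalues $\mu_k=\mu_{k,0}<\mu_{k,1}\le\cdots$. Counting lattice points gives, uniformly in $k$ and $M$,
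$$\mu_{k,j}\asymp M^2j^{2/d}\ \ (j\ge1),\qquad \mu_{k,j}\sim c_dM^2j^{2/d}\ \ (j\to\infty),\qquad c_d=4\pi\Gamma(1+d/2)^{2/d}. \tag{2}$$
When $k$ is fixed, we drop it from the notation.

The relevant scales are $\rho=M^2/N$ and
$$\tau_1=\big(L^{d/2}/n\big)^{2/(d+2)},\qquad\tau_*=\frac1N+\tau_1+\frac{H_d(L)}{M^2},\qquad r=\tau_*^{(d+2)/4}.$$
Thus $r^2$ has the order displayed in the introduction. Since $e^{-2L}\le\tau_*\le3Le^{-L}$, we have $\log(1/r)\asymp L$.

We call the design *nearly balanced* if $\tau_1/\tau_*\to1$. This includes $N\asymp M^2$. For such designs define $\tau^\circ$ and $K^\circ$ by
$$(\tau^\circ)^{1+d/2}=\frac1n\Big(\frac{(d+2)\log n}{2dc_d\vartheta_0}\Big)^{d/2},\qquad K^\circ=N\tau^\circ .$$
Then $\rho=o(L)$, $\log(1/r)\sim\frac12\log n$, $\tau^\circ\asymp\tau_*$ and $K^\circ\asymp(L/\rho)^{d/(d+2)}\to\infty$. Moreover $L(K^\circ)^{-2/d}\asymp M^2\tau^\circ\gg H_d(L)\gtrsim L^{1-2/d}$, so $K^\circ=o(L)$. By (2), if $K\sim aK^\circ$, then uniformly in $k$
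$$\vartheta_0\Delta\sum_{j=1}^K\mu_{k,j}\sim a^{1+2/d}\,\tfrac12\log n. \tag{3}$$
Finally, a Riemann sum approximation gives, as $\tau\to0$,
$$\mathcal I(\tau):=\sum_{\ell\in\mathbb N^d}\frac{\mu_\ell}{2\vartheta_0}e^{-2\vartheta_0\mu_\ell\tau}\sim\frac{d\,\tau^{-1-d/2}}{8\vartheta_0^2(8\pi\vartheta_0)^{d/2}},\qquad\text{so that}\quad\frac1{\mathcal I(\tau^\circ)}\sim\mathfrak C_d\vartheta_0^2\,\frac{(\log n)^{d/2}}n. \tag{4}$$

## 3 Quadratic forms of stochastic integrals

The data are not Gaussian. Still, a quadratic form fluctuates around its random compensator no more than in the Gaussian case. For $\phi\in\mathcal H=L^2(\mathbb R;L^2(D))$ write $\mathcal M(\phi)=\int_0^1\langle\phi(s),B_s\,dW_s\rangle$.

**Proposition 3.1.** *For finitely many $\phi_a,\psi_a\in\mathcal H$ let $Q=\sum_a\phi_a\otimes\psi_a$ and*
$$Z=\sum_a\Big(\mathcal M(\phi_a)\mathcal M(\psi_a)-\int_0^1\langle B_s^*\phi_a(s),B_s^*\psi_a(s)\rangle\,ds\Big).$$
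*Then $\mathbf EZ^2\le\frac{\kappa^2}2\|Q+Q^*\|_{\rm HS}^2$ and $\|Z\|_4\lesssim\|Q\|_{\rm HS}$.*

Note that $\|Q\|_{\rm HS}^2=\operatorname{tr}(G_\phi G_\psi)$, where $G_\phi$ and $G_\psi$ are the Gram matrices of the two families.

## 4 Parameter estimation

Choose a time scale $\tau$, integers $J\ge1$ and $K\ge0$, and a continuous function $w\ge0$, $w\not\equiv0$, with compact support in $(0,\infty)$. With $z_{k,j}(\theta)=e^{-\theta\mu_{k,j}\Delta}$, define the filter
$$q_{k,\theta}(z)=\big(z-z_{k,0}(\theta)\big)\Big(\frac1J\sum_{h=J}^{2J-1}z^h\Big)^2\prod_{j=1}^K\frac{z-z_{k,j}(\theta)}{1-z_{k,j}(\theta)z}=\sum_{h\ge0}q_{k,\theta}[h]\,z^h .$$
The first factor is the autoregression of the slow mode. The product cancels the memory of $K$ aliases and has modulus one on the unit circle. The middle factor damps the remaining aliases.

Put $w_k=w(\tau\mu_k)$, $\mathcal T=\{i:\sqrt\tau\le t_i\le1-\sqrt\tau\}$ and
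$$G(\theta)=\sum_{k\in\mathcal K}w_k\sum_{i\in\mathcal T}U_k(t_i)\sum_{h=0}^{N-i}q_{k,\theta}[h]\,U_k(t_{i+h}).$$
The estimator $\hat\vartheta$ is the smallest minimizer of $|G|$ on $\Theta=[\vartheta_0/2,2\kappa\vartheta_0]$.

**Theorem 4.1.**

(i) *Let $\tau=C_0\tau_*$, $J=\lceil N\tau\rceil$ and $K=\lfloor(L/(M^2\tau_*))^{d/2}\rfloor$, with a sufficiently large constant $C_0$. Then*
$$\sup_{\mathcal P(\kappa)}\mathbf E(\hat\vartheta-\vartheta)^2\lesssim r^2 .$$

(ii) *Let the design be nearly balanced and let $\eta'>0$. There are $\eta>0$, $w$ and $\kappa>1$ such that, for $\tau=\tau^\circ$, $J=\lceil\eta K^\circ\rceil$ and $K=\lceil(1+\eta)K^\circ\rceil$,*
$$\limsup\frac n{(\log n)^{d/2}}\sup_{\mathcal P(\kappa)}\mathbf E(\hat\vartheta-\vartheta)^2\le(1+\eta')\,\mathfrak C_d\vartheta_0^2 .$$

**Remark 4.2.** The proof uses $B_tB_t^*\ge I$ only in the form $\|B_t^*e_\ell\|\ge1$. Hence (i) also covers multiplicative noise that vanishes on a part of the domain, provided it is bounded below on some fixed subcube.

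## 5 Lower bounds

**Theorem 5.1.** *For every $\kappa>1$ we have $\mathcal R(\kappa)\gtrsim r^2$. For nearly balanced designs,*
$$\liminf\frac n{(\log n)^{d/2}}\,\mathcal R(\kappa)\ge\mathfrak C_d\vartheta_0^2 .$$
*Both bounds hold already for stationary Gaussian models in which $F=0$ and $B$ is deterministic, constant in time and diagonal in the basis $(e_\ell)$.*

Theorems 4.1 and 5.1 prove results 1 and 2 of the introduction. The next theorem shows that the parametric rate is lost even without unknown spatial correlation.

Let $d=1$ and $\gamma=0$. For $\alpha\in(0,1]$, let $\mathcal R_\alpha$ be the minimax risk over those models in $\mathcal P(\kappa)$ with $F=0$ and $B_t=\sigma(t)I$, where $\sigma$ is deterministic and $|\sigma^2(t)-\sigma^2(s)|\le|t-s|^\alpha$.

**Theorem 5.2.** *Let $\rho=M^2/N$ be constant. Then $n\mathcal R_\alpha\to\infty$ if $\alpha<3/4$, and $n\mathcal R_\alpha\asymp1$ if $\alpha\ge3/4$.*

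We use the van Trees inequality [9] in the following form. For a centered Gaussian family with continuously differentiable, positive definite covariance and Fisher information $I(\theta)$,
$$\inf_{\tilde\vartheta}\sup_{\theta\in[\vartheta_0,\vartheta_0+2\epsilon]}\mathbf E_\theta(\tilde\vartheta-\theta)^2\ge\Big(\sup_\theta I(\theta)+\pi^2/\epsilon^2\Big)^{-1}. \tag{5}$$
The main work is to construct a family with small information. Put $\tau_K=K\Delta+H_d(K)/M^2$.

**Proposition 5.3.** *There are constants $K_0$ and $C_1$ with the following property. Suppose that $K_0\le K\le L$ and, for some fixed $\eta>0$,*
$$\vartheta_0\Delta\max_k\sum_{j=1}^K\mu_{k,j}+C_1(K+\rho)\le(1-\eta)\log(1/r). \tag{6}$$
*Then, for large $M\wedge N$, the Gaussian subclass in Theorem 5.1 contains a family with diffusivity $\theta\in[\vartheta_0,\vartheta_0+2Lr]$ such that $\sup_\theta I(\theta)\lesssim\tau_K^{-1-d/2}$. If $K\to\infty$ and $M^2\tau_K\to\infty$, then*
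$$\sup_\theta I(\theta)\le\mathcal I(K\Delta)+o(\tau_K^{-1-d/2}).$$

**Remark 5.4.** We use the full grid and a constant diffusivity. Unknown first order terms and limit distributions are not treated. For scalar volatility in $d=1$, Theorems 4.1 and 5.2 place the loss in the risk between an unbounded factor and $\sqrt{\log n}$. We do not determine its order in that subclass.

## 6 Proofs of the main results

### 6.1 Proof for the quadratic forms

*Proof of Proposition 3.1.* Let $Q(s,u)$ be the operator-valued kernel of $Q+Q^*$. Itô's product rule gives
$$Z=\int_0^1\langle\Xi_s,B_s\,dW_s\rangle,\qquad\Xi_s=\int_0^sQ(s,u)B_u\,dW_u .$$
Two applications of the Itô isometry yield $\mathbf EZ^2\le\kappa^2\iint_{u<s}\|Q(s,u)\|_{\rm HS}^2\,du\,ds$. By symmetry, the integral is at most $\frac12\|Q+Q^*\|_{\rm HS}^2$. The Burkholder–Davis–Gundy and Minkowski inequalities give
$$\|Z\|_4^2\lesssim\int_0^1\|\Xi_s\|_4^2\,ds\lesssim\iint_{u<s}\|Q(s,u)\|_{\rm HS}^2\,du\,ds.\qquad\square$$

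### 6.2 Proof for the estimator

*Proof of Theorem 4.1.* All bounds are uniform over $\mathcal P(\kappa)$, and their constants stay bounded as $\kappa\downarrow1$.

*Step 1: the tuning.* Put $r_\tau=\tau^{(d+2)/4}$ and
$$T=(4J+K+2\kappa)\Delta+\max_k\sum_{j=1}^K\frac6{\vartheta_0\mu_{k,j}},\qquad\beta=\max_k\exp\Big(-\vartheta_0\Delta\Big(J\mu_{k,K+1}+\sum_{j=1}^K\mu_{k,j}\Big)\Big).$$
Both tunings satisfy
$$\tau\to0,\qquad J\Delta\asymp\tau,\qquad T\lesssim\tau,\qquad\beta=o(r_\tau),\qquad M^2\tau\text{ is as large as required.} \tag{7}$$
In case (i) we have $K\Delta\le\tau_*$ and $K\lesssim L$. So the second and third relations hold with constants independent of $C_0\ge1$. Also $M^2\tau\ge C_0$, and (2) gives $\beta\le e^{-cC_0L}$. In case (ii) we have $M^2\tau\to\infty$ and $T\sim(1+5\eta)\tau$, and (3) gives $\beta=o(r_\tau)$.

Only the $O(\tau^{-d/2})$ indices $k$ with $w_k\ne0$ matter. For these, write $\lambda_j=\vartheta\mu_j$, $z_j=z_j(\vartheta)$ and $v_j=\mu_j^{-\gamma}/(2\lambda_j)$. By (2),
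$$\mu_0\asymp\tau^{-1},\qquad v_0\asymp\tau^{1+\gamma},\qquad\sum_{j\ge1}v_j\lesssim\frac{v_0}{M^2\tau}. \tag{8}$$
The scale of $G$ will be $S=\tau^{\gamma-d/2}$.

*Step 2: drift, initial value and truncation.* Continue $X$ beyond time $1$ with $F=B=0$. Define
$$\mathcal G_\theta(U,U')=\sum_kw_k\sum_{i\in\mathcal T}\sum_{h\ge0}q_{k,\theta}[h]U_k(t_i)U'_k(t_{i+h}),\qquad[U]^2=\Delta\sum_{k:\,w_k\neq0}\ \sum_{t_i\ge\sqrt\tau}U_k(t_i)^2 .$$
By Lemma A.2(a), uniformly in $\theta$,
$$|\mathcal G_\theta(U,U')|\lesssim\tau^{-1}[U][U'],\qquad|G(\theta)-\mathcal G_\theta(U,U)|\lesssim\tau^{-1}e^{-1/(2\sqrt\tau)}[U]^2 .$$
Split $U=V+Y$, where $V$ collects the stochastic integrals. We have $\|V_k(t)\|_8^2\lesssim\sum_jv_je^{-2\lambda_j(t-1)_+}$, and therefore $\|[V]\|_8^2\lesssim S\tau$.

Since $\lambda_j\gtrsim(1+j)^{2/d}/\tau$, the initial value contributes $O(e^{-c/\sqrt\tau}\|X_0\|)$ to $[Y]$. For the drift, the Cauchy–Schwarz inequality gives
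$$\Delta\sum_i\Big(\int_0^{t_i}e^{-\lambda(t_i-s)}f(s)\,ds\Big)^2\le\frac1\lambda\Big(\Delta+\frac1\lambda\Big)\int f^2 .$$
Apply this to $f=\langle F,e_{k,j}\rangle$, and use Cauchy–Schwarz in $j$, (8) and Bessel's inequality. The drift then contributes $O(\tau^{1+\gamma/2}(\int\|F_t\|^2dt)^{1/2})$ to $[Y]$. Since $\tau^{2+\gamma}=r_\tau^2S\tau$, we obtain
$$\Big\|\sup_\theta|G(\theta)-\mathcal G_\theta(V,V)|\Big\|_4\lesssim(\kappa-1+o(1))\,Sr_\tau. \tag{9}$$

*Step 3: the compensator.* We have $V_k(t_i)=\mathcal M(\phi_i)$, where
$$\phi_i=\sum_j\phi_i^j,\qquad\phi_i^j(s)=\mathbf 1_{\{s<t_i\}}\,\mu_j^{-\gamma/2}e^{-\lambda_j(t_i-s)}e_{k,j}.$$
In $\mathcal H$ we have $\langle\phi_i^j,\phi_{i'}^{j'}\rangle=\mathbf 1_{\{j=j'\}}v_jz_j^{|i-i'|}$, and different $k$ give orthogonal functions. Put $\psi_i=\sum_hq_\theta[h]\phi_{i+h}$. Proposition 3.1 splits $\mathcal G_\theta(V,V)=\bar G(\theta)+Z(\theta)$, where
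$$\bar G(\theta)=\sum_kw_k\sum_{i\in\mathcal T}\int_0^{t_i}\langle B_s^*\phi_i(s),B_s^*\psi_i(s)\rangle\,ds .$$
The key identity is
$$\psi_i(s)=\sum_jq_\theta(z_j)\,\phi_i^j(s)\qquad\text{for }s<t_i .$$
Lemma A.2(d) and (8) therefore give, pathwise and for every $B$,
$$|\bar G(\vartheta)|\lesssim\beta S=o(Sr_\tau).$$

Next consider $\bar G(\theta)-\bar G(\vartheta)$. In the term $j=0$, the factor $q_\theta(z_0)$ multiplies
$$\int_0^{t_i}\langle B_s^*\phi_i,B_s^*\phi_i^0\rangle\,ds\ \ge\ v_0(1-e^{-2\lambda_0t_i})-Cv_0(M^2\tau)^{-1/2}.$$
For $j\ge1$, Lemma A.2(b) gives $|q_\theta(z_j)-q_\vartheta(z_j)|\lesssim|\theta-\vartheta|/J$. These terms together contribute $O(|\theta-\vartheta|\,v_0J^{-1}(M^2\tau)^{-1/2})$ for each pair $(k,i)$. By Lemma A.2(c) and $|\mathcal T|\sim N$, for all $\theta\neq\vartheta$,
$$\frac{\bar G(\theta)-\bar G(\vartheta)}{\theta-\vartheta}\ \ge\ D_*:=\sum_kw_k\mu_0v_0e^{-\lambda_0T}-CS(M^2\tau)^{-1/2}-o(S). \tag{10}$$
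The sum is of order $S$. Hence $D_*\gtrsim S$ once $M^2\tau$ is large.

*Step 4: the fluctuation.* For each $k$, the Gram matrices of $(\phi_i)_{i\in\mathcal T}$ and $(\psi_i)_{i\in\mathcal T}$ satisfy
$$\|G_\phi\|_{\rm op}\le\sum_jv_j\frac{1+z_j}{1-z_j}\lesssim J\sum_jv_j,\qquad\operatorname{tr}G_\psi\le N\sup_{|z|=1}|q_\theta(z)|^2\sum_jv_j\lesssim\frac N{J^2}\sum_jv_j. \tag{11}$$
Summing over $k$, the operator $Q$ in Proposition 3.1 has $\|Q\|_{\rm HS}^2\lesssim\tau^{-d/2}v_0^2/\tau\asymp S^2r_\tau^2$. By Lemma A.2(b), the same holds with $\partial_\theta q_\theta$ in place of $q_\theta$. Sobolev's inequality gives
$$\Big\|\sup_\theta|Z(\theta)|\Big\|_4+\big\|\|Z'\|_{L^2(\Theta)}\big\|_4\lesssim Sr_\tau .$$

*Step 5: the rate.* We have shown that $G(\theta)=\bar G(\theta)-\bar G(\vartheta)+E(\theta)$ with $\|\sup|E|\|_4\lesssim Sr_\tau$. Outside an event of probability $O(r_\tau^4)$, we have $\sup|E|<D_*\vartheta_0/2$. Then $G$ changes sign on $\Theta$ by (10), so $G(\hat\vartheta)=0$ and
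$$|\hat\vartheta-\vartheta|\le|E(\hat\vartheta)|/D_* .$$
Thus $\|\hat\vartheta-\vartheta\|_4\lesssim r_\tau$, which proves (i).

Moreover, $|Z(\hat\vartheta)-Z(\vartheta)|\le|\hat\vartheta-\vartheta|^{1/2}\|Z'\|_{L^2(\Theta)}$, which is $o(Sr_\tau)$ in $L^2$. Together with (9), this gives
$$\|\hat\vartheta-\vartheta\|_2\le\|Z(\vartheta)\|_2/D_*+C(\kappa-1)r_\tau+o(r_\tau). \tag{12}$$

*Step 6: the constant.* Let $M^2\tau\to\infty$ and $\theta=\vartheta$. By (8) and the argument for (11), deleting all components $j\ge1$ from $\phi_i$ and $\psi_i$ changes $Q$ by $o(Sr_\tau)$ in Hilbert–Schmidt norm. Call the resulting objects $\psi_i^0$ and $Q^0$.

Write $q_\vartheta(z)=(z-z_0)g(z)$, so that $|g|\le1$ on the unit circle. Then
$$\psi_i^0=\sum_hg[h]\big(\phi^0_{i+h+1}-z_0\phi^0_{i+h}\big).$$
The functions in parentheses have the disjoint supports $[t_{i+h},t_{i+h+1})$ and squared norm $v_0(1-z_0^2)$. This has two consequences. First, $\|G_{\psi^0}\|_{\rm op}\le v_0(1-z_0^2)\le2\lambda_0\Delta v_0$, while $\operatorname{tr}G_{\phi^0}\le Nv_0$. Second, $\langle\phi_i^0,\psi_{i'}^0\rangle=0$ for $i'\ge i$, so $Q^0$ is orthogonal to its adjoint.

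Proposition 3.1, (10) and (12) now yield
$$\|\hat\vartheta-\vartheta\|_2\le\kappa\,\frac{\big(\sum_k2w_k^2\lambda_0v_0^2\big)^{1/2}}{\sum_kw_k\mu_0v_0e^{-\lambda_0T}}+C(\kappa-1)r_\tau+o(r_\tau).$$
Divide by $r_\tau$ and pass to the limit in the Riemann sums. Then let $\kappa\downarrow1$, next $\eta\downarrow0$, and finally let $w(x)$ increase to $x^{1+\gamma}e^{-\vartheta_0x}$. In this limit $w_k$ is proportional to $e^{-\lambda_0\tau}/v_0$, and the squared fraction becomes
$$\frac{4\vartheta_0^2\,\mathcal I(\tau)}{(2\vartheta_0\mathcal I(\tau))^2}=\frac1{\mathcal I(\tau)}.$$
Now (4) proves (ii). $\square$

### 6.3 Proofs of the lower bounds

We take $F=0$, diffusivity $\theta$ and $Be_\ell=(2\theta\mu_\ell^{1+\gamma}v_\ell)^{1/2}e_\ell$, with the stationary initial law. The modes are then independent Ornstein–Uhlenbeck processes with variances $v_\ell=v_\ell(\theta)$, which we are free to choose. The reference choice is
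$$v_\ell^*(\theta)=c_0\,\theta^{d/2}(\theta\mu_\ell)^{-1-\gamma},\qquad c_0=\tfrac12\sqrt\kappa\,\vartheta_0^{\gamma-d/2}.$$
For it, $BB^*=\sqrt\kappa\,(\theta/\vartheta_0)^{d/2-\gamma}I$. If $\theta\to\vartheta_0$ and $v_\ell/v_\ell^*\to1$ uniformly, the model eventually belongs to $\mathcal P(\kappa)$, by the choice of $R$.

The series $U_k$ are independent, so $I=\sum_kI_k$. In this subsection $\lambda_j=\theta\mu_j$ and $z_j=e^{-\lambda_j\Delta}$, and a dot denotes $\partial_\theta$. The autocovariance of $U_k$ at lag $h$ is $\sum_jv_jz_j^{|h|}$.

*Proof of Proposition 5.3.*

*Step 1: whitening.* Fix $k$ and $\theta$, and put $\zeta=z_0$. Extend $U_k$ to a two-sided stationary sequence and set
$$\xi_i=\frac{U_k(t_i)-\zeta U_k(t_{i-1})}{\sqrt{v_0(1-\zeta^2)}}.$$
Let $y_h$ be the $\theta$-derivative of the lag-$h$ covariance of $\xi$, with the coefficients of this filter held fixed.

The vector $(U_k(t_1)/\sqrt{v_0},\xi_2,\dots,\xi_N)$ is an invertible image of the sample. Its covariance dominates the identity, because the component $j=0$ is whitened exactly. Its entries are $\sum_h\alpha_i(h)\xi_h$ with orthonormal sequences $\alpha_i$. These are unit vectors for $i\ge2$, while $\alpha_1(1-h)=\sqrt{1-\zeta^2}\,\zeta^h$ for $h\ge0$. The Gaussian information $\frac12\|\Sigma^{-1/2}\dot\Sigma\Sigma^{-1/2}\|_{\rm HS}^2$ is therefore at most
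$$\frac12\sum_i\|y*\alpha_i\|^2\le\frac12\Big(N-1+\frac{1+\zeta}{1-\zeta}\Big)\|y\|^2 .$$
With $\mathbf y=\sqrt N\,(y_h)_{h\ge1}$, it follows that
$$I_k\le(1+2/\lambda_0)\|\mathbf y\|^2\qquad\text{whenever }y_0=0. \tag{13}$$

For $z=e^{-\lambda\Delta}$ put $\mathbf k(z)=(1,z,z^2,\dots)\in\ell^2$ and
$$\Psi(\lambda)=\sqrt N\,\frac{(z-\zeta)(1-\zeta z)}{1-\zeta^2}\,\mathbf k(z),\qquad\Psi_0(\lambda)=\frac{1+\zeta^2-2\zeta z}{1-\zeta^2}.$$
Direct calculation gives
$$\mathbf y=\frac1{v_0}\sum_{j\ge0}\big(\dot v_j\Psi(\lambda_j)+v_j\mu_j\Psi'(\lambda_j)\big),$$
and $y_0$ is given by the same formula with $\Psi_0$. Note that $\Psi(\lambda_0)=0$ and $\Psi_0(\lambda_0)=1$.

*Step 2: projection.* We always keep $v_j=v_j^*$ for $j>K$. In this step, assume $v_j/v_j^*\in[1/2,2]$ for $j\le K$. Write
$$\mathbf y=\sum_{j=1}^K\frac{\dot v_j}{v_0}\Psi(\lambda_j)+\mathbf e,\qquad y_0=\sum_{j=0}^K\frac{\dot v_j}{v_0}\Psi_0(\lambda_j)+e_0,$$
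and put $a_k=e^{-\vartheta_0\mu_k\Delta/2}(M^2\wedge N)^{1/2}$. By Lemma A.3,
$$\mathbf e=\mu_0\Psi'(\lambda_0)+\sum_{j=1}^K\frac{v_j}{v_0}\big(b_j\Psi(\lambda_j)+b_j'\lambda_j\Psi'(\lambda_j)\big)+\mathbf t, \tag{14}$$
where $|b_j|,|b_j'|\lesssim1$ and $\|\mathbf t\|\lesssim a_kK^{-d-1}$. The same lemma gives $\|\mathbf e\|\lesssim a_kK^2$ and $|e_0|\lesssim K$.

We use two rules for choosing $\dot v_1,\dots,\dot v_K$. In both, $\dot v_0$ is then determined by $y_0=0$, so that
$$|\dot v_0/v_0|\lesssim K\Big(1+\max_{1\le j\le K}|\dot v_j/v_j|\Big). \tag{15}$$

**Rule (a):** $\dot v_j=\dot v_j^*$. This gives $I_k\lesssim M^2K^4$.

**Rule (b),** available when $\mu_0,\dots,\mu_K$ are distinct: choose the unique values for which $\mathbf y=P\mathbf e$. Here $P$ is the projection onto the orthogonal complement of $\mathbf k(z_1),\dots,\mathbf k(z_K)$.

We bound $P\mathbf e$. With $\delta$ as in Lemma A.1, that lemma gives
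$$\|P\Psi(\lambda)\|=\|\Psi(\lambda)\|\prod_{m=1}^K\delta(\lambda,\lambda_m).$$
Put $\pi_j=\prod_{1\le m\le K,\,m\ne j}\delta(\lambda_j,\lambda_m)$. Letting $\lambda\to\lambda_j$, we obtain
$$P\Psi(\lambda_j)=0,\qquad\lambda_j\|P\Psi'(\lambda_j)\|\le\pi_j\|\Psi(\lambda_j)\|,\qquad1\le j\le K .$$
By Lemma A.1(a) and (2),
$$-\log\pi_j\gtrsim\rho(K-1)+\sum_{m<j}(m/j)^{2/d}+\sum_{j<m\le K}m^{-2/d}.$$
Since $H_d(j)\le j$, this implies $\pi_j\lesssim e^{-cj-cM^2\tau_K}$.

For the first term in (14), we use $\Psi'(\lambda_0)=-\sqrt\Delta\,\zeta\,\mathbf k(\zeta)$ and $\Delta\zeta^2/(1-\zeta^2)\le1/(2\lambda_0)$. Altogether, rule (b) gives
$$\|\mathbf y\|\le\Big(\frac{\mu_0}{2\theta}\Big)^{1/2}\exp\Big(-\lambda_0\sum_{j=1}^K\max(\Delta,2/\lambda_j)\Big)+Ca_k\big(e^{-cM^2\tau_K}+K^{-d-1}\big). \tag{16}$$

The sum in the exponent is at least $K\Delta$, and it is $\gtrsim\tau_K$. Also $\sum_ka_k^2\lesssim(M^2\wedge N)^{1+d/2}$ and $\tau_K(M^2\wedge N)\le2K$. Hence the squares of the last term in (16) sum to at most
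$$C\tau_K^{-1-d/2}\big((M^2\tau_K)^{-1}+K^{-1}\big).$$
The factor $2/\lambda_0$ in (13) adds only $O(\tau_K^{-d/2})$ to the squares of the first term. Consequently, the indices $k$ treated by rule (b) together satisfy both information bounds of the proposition.

*Step 3: the family.* Call $k$ *good* if $\mu_0$ and all the gaps $\mu_{j+1}-\mu_j$, $0\le j<K$, exceed $L^{-d-16}M^2$. Use rule (b) for good $k$ and rule (a) otherwise.

By Lemma A.4, the indices that are not good contribute at most $CM^{d+2}L^{-2-d/2}$ to $I$. This is $o(\tau_K^{-1-d/2})$, because (6) implies $M^2\tau_K\lesssim L$.

Each rule is an inhomogeneous linear differential equation for $(v_0,\dots,v_K)$ with continuous coefficients. Solve it on $[\vartheta_0,\vartheta_0+2Lr]$ with $v(\vartheta_0)=v^*(\vartheta_0)$. It remains to show that $v_j/v_j^*\to1$ uniformly.

Consider a good $k$, for as long as all ratios $v_j/v_j^*$ stay in $[1/2,2]$. The distance of $\Psi(\lambda_j)$ from the span of the other $\Psi(\lambda_m)$, $1\le m\le K$, is $\pi_j\|\Psi(\lambda_j)\|$. Since $\sum_{j=1}^K\dot v_j\Psi(\lambda_j)/v_0=-(1-P)\mathbf e$, we obtain
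$$\Big|\frac{\dot v_j}{v_j}\Big|\le\frac{\|\mathbf e\|}{\pi_j\,(v_j/v_0)\,\|\Psi(\lambda_j)\|},\qquad1\le j\le K .$$
Because $k$ is good, $v_j/v_0\ge L^{-C}$. By concavity of $1-e^{-x}$,
$$\|\Psi(\lambda_j)\|\ge\zeta\,\frac{\lambda_j-\lambda_0}{2\lambda_j}\sqrt{N(1-z_j^2)}\ge L^{-C}e^{-C\rho}a_k .$$
Lemmas A.1(a) and A.4 give
$$1/\pi_j\le\exp\Big(\Delta\sum_{m=1}^K\lambda_m+CK+o(L)\Big).$$
If $C_1$ is large enough, (6) and (15) now imply $|\dot v_j/v_j|\le r^{-1+\eta/2}$ for $0\le j\le K$. Under rule (a) this bound is immediate from (15).

The interval has length $2Lr$, so $|\log(v_j/v_j^*)|\lesssim Lr^{\eta/2}\to0$. By continuity, the ratios never leave $[1/2,2]$, and Step 2 applies on the whole interval. $\square$

*Proof of Theorem 5.1.* First keep $v_\ell=v_\ell^*(\vartheta_0)$ fixed, as in [10]. With $z=e^{-\theta\mu_\ell\Delta}$, the information in $(u_\ell(t_i))_{i\le N}$ is
$$(N-1)(\mu_\ell\Delta z)^2\frac{1+z^2}{(1-z^2)^2}\lesssim Ne^{-\vartheta_0\mu_\ell\Delta}.$$
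The data are a function of the modes, so $I\lesssim N^{1+d/2}$. By (5), $\mathcal R(\kappa)\gtrsim N^{-1-d/2}$.

Now put $K=\lfloor c\min\{L,(L/\rho)^{d/(d+2)}\}\rfloor$ with a small constant $c$. If $K<K_0$, then $\rho\gtrsim L$ and $\tau_*\lesssim1/N$, so the first claim is proved. Otherwise, (6) holds by (2), and we check that $\tau_K\gtrsim\tau_*$. Clearly $\tau_K\ge1/N$.

* If the minimum equals $L$, then $H_d(K)\asymp H_d(L)$ and $M^2\tau_1\le L^{1-2/d}\lesssim H_d(L)$.
* In the other case, $K\Delta\asymp\tau_1$ and $H_d(L)\le H_d(K)+LK^{-2/d}\lesssim H_d(K)+M^2K\Delta$.

Proposition 5.3 and (5) with $\epsilon=Lr$ give $\mathcal R(\kappa)\gtrsim r^2$.

For a nearly balanced design take $K=\lfloor aK^\circ\rfloor$ with $a<1$. Condition (6) follows from (3) and $K+\rho=o(L)$. Also $K\to\infty$, $\tau_K\sim a\tau^\circ$ and $M^2\tau_K\to\infty$. Thus $\mathcal R(\kappa)\ge(1-o(1))/\mathcal I(a\tau^\circ)$. Let $a\uparrow1$ and use (4). $\square$

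*Proof of Theorem 5.2.* Here $n\asymp N^{3/2}$.

*Case $\alpha<3/4$.* Fix $K\ge K_0$ and $\eta\in(0,1)$. In dimension one, $\mu_{k,j}=\pi^2M^2s_j(k/M)^2$, where $s_j$ is an affine bijection from $(0,1)$ onto $(j,j+1)$. So rule (b) is available for every $k$. At $v=v^*$ it prescribes
$$\dot v_j/v_j=\dot v_j^*/v_j^*+f_j(k/M,\theta),\qquad0\le j\le K .$$
The functions $f_j$ are continuous on $(0,1)\times[\vartheta_0,\kappa\vartheta_0]$. They do not depend on $M$, because $\rho$ is constant. By (16), this direction has total information $\lesssim nK^{-3/2}$.

The direction $\dot v=\dot v^*$ has $I_k\lesssim N$. Indeed, each mode has spectral density proportional to $v_j\sinh u/(\cosh u-\cos\omega)$ with $u=\theta\mu_j\Delta$. Its logarithmic $\theta$-derivative is uniformly bounded, so $-C\Sigma\le\dot\Sigma\le C\Sigma$.

Let $\chi\in C_c((0,1))$ take values in $[0,1]$ and equal $1$ on $[\eta,1-\eta]$. Since $I_k$ is convex in $\dot\Sigma$, replacing $f_j$ by $\chi f_j$ gives total information $\lesssim n(K^{-3/2}+\eta)$. Define $f\in C_c((0,\infty))$ by
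$$f\big(\vartheta_0\pi^2\rho\,s_j(x)^2\big)=\chi(x)f_j(x,\vartheta_0)\quad\text{for }j\le K,\qquad f=0\text{ elsewhere.}$$

For a $1$-periodic trigonometric polynomial $g$, put $f_g(u)=2u\int_0^\infty e^{-2us}g(-s)\,ds$. The choice $g(s)=1-\cos(2\pi\nu s)$ gives $f_g(u)=\pi^2\nu^2/(u^2+\pi^2\nu^2)$.

These functions, $\nu\in\mathbb N$, span a dense subspace of $C_0[0,\infty)$. To see this, let a finite signed measure $\mathfrak m$ annihilate them. Then $s\mapsto\int(u^2+s^2)^{-1}\mathfrak m(du)$ is bounded and holomorphic on $\operatorname{Re}s>1$, and it vanishes on $\pi\mathbb N$. These zeros violate the Blaschke condition [8, Ch. II], so the function vanishes identically. Uniqueness of the Stieltjes transform gives $\mathfrak m=0$.

Choose $g$ with $\sup|f-f_g|\le\eta$. For $\theta\in[\vartheta_0,\vartheta_0+2\epsilon]$ with $\epsilon=Ln^{-1/2}$, set
$$\sigma_\theta^2(t)=\sqrt{\kappa\theta/\vartheta_0}\,\big(1+(\theta-\vartheta_0)g(Nt)\big).$$
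Its Hölder seminorm is $O(LN^{\alpha-3/4})=o(1)$. Start the modes independently and centered Gaussian, with variances
$$v_\ell=v_\ell^*\big(1+(\theta-\vartheta_0)f_g(\theta\mu_\ell\Delta)\big).$$
By periodicity, the sampled modes are stationary with these variances. Uniformly in $\ell$ and $\theta$,
$$v_\ell/v_\ell^*=1+o(1),\qquad\dot v_\ell/v_\ell=\dot v_\ell^*/v_\ell^*+f_g(\vartheta_0\mu_\ell\Delta)+o(1).$$
Hence $\dot\Sigma$ differs from the derivative in the direction $\chi f_j$ by a matrix between $\pm(\eta+o(1))\Sigma$. Such a matrix changes $\sqrt{I_k}$ by at most $(\eta+o(1))\sqrt N$.

Eventually, therefore, $\sup I\le Cn(K^{-3/2}+\eta)$ with $C$ independent of $K$ and $\eta$. Apply (5), and then let $K\to\infty$ and $\eta\to0$.

*Case $\alpha\ge3/4$.* The lower bound is the first paragraph of the proof of Theorem 5.1, where $\sigma$ is constant. For the upper bound put $m_k(\theta)=\sum_j\mu_j^{-1}z_j(\theta)/\sum_j\mu_j^{-1}$. Minimize over $\Theta$ the modulus of
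$$G(\theta)=\sum_{M/4\le k\le M/2}\ \sum_{N/4\le i\le N/2}U_k(t_i)\big(U_k(t_{i+1})-m_k(\theta)U_k(t_i)\big).$$
The initial value has an exponentially small effect. With $v_j=1/(2\vartheta\mu_j)$, the stochastic parts of the modes are independent with variances $v_j(\sigma^2(t_i)+O(N^{-3/4}))$. The compensator therefore equals
$$\sum_{k,i}\Big(\sum_jv_j\Big)\Big(\sigma^2(t_i)\big(m_k(\vartheta)-m_k(\theta)\big)+O(N^{-3/4})\Big).$$
Since $-m_k'\gtrsim1$, its main part has slope $\gtrsim nM^{-2}$. Its remainder is $O(\sqrt nM^{-2})$. By Proposition 3.1 and Sobolev's inequality, the supremum of the fluctuation is also $O(\sqrt nM^{-2})$ in $L^4$. The argument of Step 5 in Section 6.2 gives the risk bound $O(1/n)$. $\square$

## Appendix A: Auxiliary results

For $z=e^{-\lambda\Delta}$ and $z'=e^{-\lambda'\Delta}$, put $\delta(\lambda,\lambda')=|z-z'|/(1-zz')$.

**Lemma A.1.**

(a) *For $0<\lambda\le\lambda'$,*
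$$e^{-\lambda\Delta}\frac{\lambda'-\lambda}{\lambda'+\lambda}\le\delta(\lambda,\lambda')\le\min\Big(e^{-\lambda\Delta},\frac{\lambda'-\lambda}{\lambda'+\lambda}\Big)\le e^{-\lambda\max(\Delta,2/\lambda')}.$$
*If $\lambda\le\lambda'/2$, then $\delta(\lambda,\lambda')\ge e^{-\lambda(\Delta+3/\lambda')}$.*

(b) *For distinct $z_1,\dots,z_K\in(0,1)$, the distance of $\mathbf k(z)$ from the span of the $\mathbf k(z_m)$ is $\|\mathbf k(z)\|\prod_m\delta(\lambda,\lambda_m)$.*

*Proof.* We have
$$\delta(\lambda,\lambda')=e^{-\lambda\Delta}\,\frac{1-e^{-(\lambda'-\lambda)\Delta}}{1-e^{-(\lambda'+\lambda)\Delta}}=\frac{\sinh((\lambda'-\lambda)\Delta/2)}{\sinh((\lambda'+\lambda)\Delta/2)}.$$
Part (a) follows from concavity of $1-e^{-x}$, convexity of $\sinh$, and $e^{-3x}\le\frac{1-x}{1+x}\le e^{-2x}$, where the left inequality needs $x\le1/2$.

For (b), identify $\ell^2$ with the Hardy space $H^2$, whose reproducing kernel is $\mathbf k$. The orthogonal complement of the span is $\Pi H^2$, where $\Pi$ is the Blaschke product with zeros $z_m$ [8, Ch. II]. Multiplication by $\Pi$ is an isometry, so evaluation at $z$ has norm $|\Pi(z)|\,\|\mathbf k(z)\|$ on this subspace. $\square$

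**Lemma A.2.** *Assume (7), $w_k\ne0$ and $\theta\in\Theta$, and use the notation of Section 6.2. Then:*

(a) $\sum_h|q_\theta[h]|\,e^{h\Delta/(2\tau)}\lesssim1/J$;

(b) $|q_\theta(z)|+|\partial_\theta q_\theta(z)|\lesssim1/J$ *for* $|z|\le1$;

(c) $q_\theta(z_0)/(\theta-\vartheta)\ge\mu_0\Delta e^{-\lambda_0T}$ *for* $\theta\ne\vartheta$;

(d) $q_\vartheta(z_j)=0$ *for $j\le K$, and* $|q_\vartheta(z_j)|\le\beta/J$ *for* $j>K$.

*Proof.* Since $M^2\tau$ is large, $\lambda_0$ and $1/\tau$ are at most $\theta\mu_1/2$. Let $z=|z|e^{i\omega}$ with $|z|\in\{1,e^{\Delta/\tau}\}$ and $|\omega|\le\pi$. The first two factors of $q_\theta(z)$ are $O(J^{-1}+|\omega|)$ and $O((1+J|\omega|)^{-2})$.

(a) On the larger circle, the $j$-th Blaschke factor has modulus at most $1/\delta(1/\tau,\theta\mu_j)$. By Lemma A.1(a), their product is at most $e^{T/\tau}\lesssim1$. Parseval's identity gives $\sum_hq_\theta[h]^2e^{2h\Delta/\tau}\lesssim J^{-3}$. Apply Cauchy–Schwarz with $\sum_he^{-h\Delta/\tau}\lesssim J$.

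(b) On the unit circle the Blaschke factors have modulus one. The $\theta$-derivative of the $j$-th factor is bounded by
$$\frac{2|\omega|\,\mu_j\Delta\,z_j(\theta)}{(1-z_j(\theta))^2}\le\frac{2|\omega|}{\theta^2\mu_j\Delta}.$$
These bounds sum to $O(J|\omega|)$. Also $|\partial_\theta z_0(\theta)|\lesssim1/J$. This proves (b) on the circle, and the maximum principle extends it to the disc.

(c) We have $(z_0-z_0(\theta))/(\theta-\vartheta)\ge\mu_0\Delta e^{-2\kappa\lambda_0\Delta}$. The middle factor is at least $z_0^{4J}$. The Blaschke factors are positive at $z_0$ and are bounded below by Lemma A.1(a).

(d) The zeros are built into $q_\vartheta$. For $j>K$, the $m$-th Blaschke factor has modulus at most $z_m$ at $z_j$. The other two factors give at most $(1-z_j)z_j^{2J}\le z_{K+1}^J/J$. $\square$

**Lemma A.3.** *In the setting of Step 2 of Section 6.3, for $0\le j\le K$,*
$$\frac{v_j}{v_0}\big(\|\Psi(\lambda_j)\|+\lambda_j\|\Psi'(\lambda_j)\|\big)\lesssim a_k(1+j)^{1/d},\qquad\frac{v_j}{v_0}\big(|\Psi_0(\lambda_j)|+\lambda_j|\Psi_0'(\lambda_j)|\big)\lesssim1 .$$
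*If $K_0$ is large, then (14) holds, and so does its analogue for $e_0$ with a remainder of order $O(1)$.*

*Proof.* For complex $\lambda$ with $|\arg\lambda|\le\pi/4$ and $\operatorname{Re}\lambda\ge\lambda_0/2$, put $x=|\lambda|\Delta\wedge1$. Then
$$|z-\zeta|\lesssim xe^{-\lambda_0\Delta/2},\qquad|1-\zeta z|\lesssim x,\qquad\|\mathbf k(z)\|\lesssim x^{-1/2},\qquad\frac x{1-\zeta^2}\lesssim\frac{|\lambda|}{\lambda_0}.$$
By Cauchy's estimates, for real $\lambda\ge\lambda_0$ and every $p\ge0$,
$$\lambda^p\|\Psi^{(p)}(\lambda)\|\lesssim a_k\frac\lambda{\lambda_0}\Big(1\vee\frac\lambda{M^2}\Big)^{1/2},\qquad\lambda^p|\Psi_0^{(p)}(\lambda)|\lesssim\frac\lambda{\lambda_0}. \tag{17}$$
Since $v_j/v_0\lesssim(\lambda_0/\lambda_j)^{1+\gamma}\le\lambda_0/\lambda_j$, the first two claims follow.

Let $\chi$ be smooth, zero on $[0,1/2]$ and one on $[1,\infty)$. Freeze $\Lambda=\lambda_{K+1}$ and the function $\Psi$ at the current value of $\theta$. Define
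$$\varphi(\lambda)=c_0\chi(\lambda/\Lambda)\lambda^{-1-\gamma}\Psi(\lambda),\qquad g(x)=\frac1{v_0}\,\partial_\theta\Big[\theta^{d/2}\varphi\big(\theta\pi^2|k+2Mx|^2\big)\Big],\quad x\in\mathbb R^d,$$
and put $\mathbf t=\sum_{m\in\mathbb Z^d}g(m)$. The terms with $j>K$ are exactly those occurring in $\mathbf y$, and the term $j=0$ vanishes. The terms with $1\le j\le K$ have the form of the summands in (14). This proves the decomposition.

For fixed $N$, the functions $\Psi$ and $\lambda\Psi'$ are bounded, so $g$ is integrable. The integral of the bracket does not depend on $\theta$, by scaling. Hence $\int g=0$.

The function $g$ is supported in $|x|\gtrsim K^{1/d}$, and (17) gives $\|\nabla^pg(x)\|\lesssim a_k|x|^{1-p}$. For $p>d+1$, Poisson summation yields
$$\|\mathbf t\|\le\sum_{\nu\ne0}\|\hat g(\nu)\|\lesssim\int\|\nabla^pg\|\lesssim a_kK^{(d+1-p)/d}.$$
Take $p=(d+1)^2$. The argument for $\Psi_0$ is the same. $\square$

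**Lemma A.4.** *Let $K\le L$. The number of $k\in\mathcal K$ that are not good is $O(M^dL^{-6-d/2})$. For good $k$ and $1\le j\le K$,*
$$\sum_{1\le m\le K,\ m\ne j}\log\frac{\mu_j+\mu_m}{|\mu_j-\mu_m|}\lesssim K+K^{1-1/d}\log L .$$

*Proof.* The eigenvalues $\mu_0,\dots,\mu_K$ belong to lattice vectors of norm $O(K^{1/d})$. There are $O(L^2)$ pairs $m\ne m'$ of such vectors. For each pair, $|k+2Mm|^2-|k+2Mm'|^2$ is affine in $k$, with slope of modulus at least $4M$ in some coordinate. So its modulus is at most $L^{-d-16}M^2$ for only $O(M^dL^{-d-16}+M^{d-1})$ values of $k$. The condition on $\mu_0$ excludes $O(M^dL^{-8-d/2})$ further values. Since $M\ge e^L$, the count follows.

For the second claim put $s_m=\sqrt{\mu_m}/(2\pi M)$. Then $s_m\le\bar s$ for some $\bar s\asymp K^{1/d}$, and each ratio is at most $\bar s/|s_j-s_m|$. For every integer $t\ge0$, at most $C\bar s^{\,d-1}$ indices $m$ satisfy $t\le|s_j-s_m|<t+1$. For $t=0$, each ratio is at most $L^C$, because $k$ is good. The sum is therefore at most
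$$C\bar s^{\,d-1}\Big(\log L+\sum_{1\le t\le\bar s}\log(\bar s/t)\Big)\lesssim K^{1-1/d}\log L+K.\qquad\square$$

## References

1. Altmeyer, R. and Reiß, M. (2021). Nonparametric estimation for linear SPDEs from local measurements. *Ann. Appl. Probab.* 31.
2. Altmeyer, R., Tiepner, A. and Wahl, M. (2024). Optimal parameter estimation for linear SPDEs from multiple measurements. *Ann. Statist.* 52.
3. Bibinger, M. and Trabs, M. (2020). Volatility estimation for stochastic PDEs using high-frequency observations. *Stochastic Process. Appl.* 130.
4. Bossert, P. (2023). Parameter estimation for second-order SPDEs in multiple space dimensions. arXiv:2310.17828.
5. Chong, C. (2020). High-frequency analysis of parabolic stochastic PDEs. *Ann. Statist.* 48.
6. Chong, C. (2019). High-frequency analysis of parabolic stochastic PDEs with multiplicative noise. arXiv:1908.04145.
7. Fattorini, H. O. and Russell, D. L. (1971). Exact controllability theorems for linear parabolic equations in one space dimension. *Arch. Ration. Mech. Anal.* 43.
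8. Garnett, J. B. (2007). *Bounded Analytic Functions.* Springer.
9. Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1.
10. Hildebrandt, F. and Trabs, M. (2021). Parameter estimation for SPDEs based on discrete observations in time and space. *Electron. J. Stat.* 15.
11. Hildebrandt, F. and Trabs, M. (2023). Nonparametric calibration for stochastic reaction-diffusion equations based on discrete observations. *Stochastic Process. Appl.* 162.
12. Hjalmarsson, H. and Mårtensson, J. (2011). A geometric approach to variance analysis in system identification. *IEEE Trans. Automat. Control* 56.
13. Huebner, M. and Rozovskii, B. L. (1995). On asymptotic properties of maximum likelihood estimators for parabolic stochastic PDE's. *Probab. Theory Related Fields* 103.
14. Janák, J. and Reiß, M. (2023). Parameter estimation for the stochastic heat equation with multiplicative noise from local measurements. arXiv:2303.00074.
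15. Li, Y., Hu, Y. and Yan, L. (2026). Exact temporal variations and parameter estimation for space-time fractional stochastic heat equations driven by multiplicative noise. arXiv:2610.04564.
16. Olivera, C. and Tudor, C. (2025). Temporal quadratic and higher order variation for the nonlinear stochastic heat equation and applications to parameter estimation. arXiv:2504.18450.
17. Pasemann, G. and Reiß, M. (2024). Nonparametric diffusivity estimation for the stochastic heat equation from noisy observations. arXiv:2410.00677.
18. Petersson, A. and Schroers, D. (2025). Nonparametric inference for noise covariance kernels in parabolic SPDEs using space-time infill-asymptotics. arXiv:2508.20947.
19. Pospíšil, J. and Tribe, R. (2007). Parameter estimates and exact variations for stochastic heat equations driven by space-time white noise. *Stoch. Anal. Appl.* 25.
20. Tonaki, Y., Kaino, Y. and Uchida, M. (2023). Parametric estimation for linear parabolic SPDEs in two space dimensions based on temporal and spatial increments. arXiv:2304.09441.
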